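\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{The modular Selberg zeta-function to the left of the $3/4$--line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z(s)$ be the Selberg zeta-function of the modular group. For $5/8<\sigma<3/4$, we show that $Z'/Z(\sigma+it)$ is approximated in mean square by a gamma factor times an explicit Dirichlet series over the positive rationals, whose coefficients are Kloosterman sums. We deduce an asymptotic formula of size $T^{4-4\sigma}$ for the second moment of $Z'/Z$, a non-Gaussian limit law for $\log Z$, and an asymptotic formula of size $T^{5/2-2\sigma}$ for the number of $a$--points with real part greater than $\sigma$. The results are unconditional. An asymptotic formula for the second moment was previously available for $\sigma>5/6$.
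\end{abstract}

\maketitle

\section{Introduction}

Let $Z(s)$ be the Selberg zeta-function of $\mathrm{PSL}_2(\mathbb{Z})$. For $\Re s>1$ it is given by
$$Z(s)=\prod_{P_0}\prod_{k\geq 0}\big(1-N(P_0)^{-s-k}\big),$$
where $P_0$ runs over the primitive hyperbolic conjugacy classes. It continues holomorphically to $\Re s>1/2$, where its only zero is $s=1$. For $\sigma>1/2$, put
$$I_\sigma(T)=\int_1^T\Big|\frac{Z'}{Z}(\sigma+it)\Big|^2\,dt .$$
On the Riemann hypothesis, the corresponding integral for $\zeta(s)$ is asymptotic to a constant times $T$ for every $\sigma>1/2$, and $\log\zeta(\sigma+it)$ is distributed like the logarithm of a random Euler product. Although $Z(s)$ satisfies the analogue of the Riemann hypothesis, it has about $T^2/12$ zeros up to height $T$, and its behaviour in the critical strip is much less well understood.

The classical bound is $Z'/Z(\sigma+it)\ll t^{2-2\sigma+\epsilon}$ for $1/2<\sigma<1$. Hashimoto \cite{h1} improved it using the arithmetic of class numbers. In \cite{h2} he showed that $I_\sigma(T)/T$ has a finite limit for $\sigma>5/6$, and gave upper bounds for smaller $\sigma$. Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas \cite{dgk} proved a universality theorem for $Z(s)$ in a narrow strip next to $\Re s=1$. For compact surfaces, the solutions of $Z(s)=a$ (the $a$--points) were studied in \cite{gs,gss}, where it is shown that they cluster near the critical line and that their ordinates are equidistributed modulo $1$.

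The results in \cite{h2,dgk} come from approximating $Z'/Z$ or $\log Z$ by partial sums of its own Dirichlet series. These series are not square summable when $\sigma<3/4$. To our knowledge, neither an asymptotic formula for $I_\sigma(T)$ nor a limit law has been obtained on any such line.

A hint of what to expect comes from the physics literature. In their study of the eigenvalue correlations of the modular surface, Bogomolny, Leyvraz and Schmit \cite{bls} found that the multiplicities in the length spectrum behave like an almost periodic sequence with Fourier coefficients
\begin{equation}\label{cdef}
c(r)=\frac{S(m,m;q)}{q^2}\prod_{p\mid q}\Big(1-\frac1{p^2}\Big)^{-1},\qquad r=\frac mq,\quad (m,q)=1,
\end{equation}
where $S(m,m;q)$ is the Kloosterman sum. They predicted that at height $t$ the closed geodesics of trace close to $t/(\pi r)$ interfere constructively. The almost periodicity was proved by Peter \cite{peter}. For rigorous work on the eigenvalue statistics, see Luo and Sarnak \cite{ls} and Rudnick \cite{rudnick}.

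We show that these resonances govern $Z(s)$ throughout the strip $5/8<\sigma<3/4$. From now on $r=m/q$ denotes a positive rational in lowest terms. Let
$$\mathcal{B}=\sum_{r\leq 1}c(r)^2,\qquad \mathcal{C}(\sigma)=\sum_{r}c(r)^2r^{4\sigma-4}\quad\Big(\frac12<\sigma<\frac34\Big).$$
Both series converge by Weil's bound.

\begin{thm}\label{moment}
Let $5/8<\sigma<3/4$. There is $\eta=\eta(\sigma)>0$ such that
\begin{equation}\label{main}
I_\sigma(T)=\frac{\pi\,\mathcal{C}(\sigma)}{1-\sigma}\Big(\frac T\pi\Big)^{4-4\sigma}\big(1+O(T^{-\eta})\big).
\end{equation}
Moreover, $I_{3/4}(T)\sim 4\mathcal{B}\,T\log T$, and $I_\sigma(T)/T$ has a finite positive limit for $\sigma>3/4$. For $1/2<\sigma\leq 5/8$, $I_\sigma(T)$ is at least $1+o(1)$ times the main term in \eqref{main}.
\end{thm}

Formula \eqref{main} is a consequence of a more precise statement. Let $\chi(z)=2^z\pi^{z-1}\sin(\pi z/2)\Gamma(1-z)$ be the factor in the functional equation of $\zeta(z)$, and let
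$$D_R(s)=\sum_{m,q\leq R}c(r)\,r^{2s-2}.$$

\begin{thm}\label{approx}
Let $5/8<\sigma_1\leq\sigma_2<3/4$. There is $\eta>0$ such that, uniformly for $\sigma_1\leq\sigma\leq\sigma_2$ and $1\leq R\leq T^{\eta}$, and with $s=\sigma+it$,
$$\int_T^{2T}\Big|\frac{Z'}{Z}(s)-2\chi(2s-1)D_R(s)\Big|^2\,dt\ll T^{4-4\sigma}R^{-\eta}.$$
\end{thm}

To describe the value distribution, let $\xi$ and $f(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle. Extend $f$ multiplicatively to the positive rationals, and set
$$\D(\sigma)=\sum_r c(r)\,r^{2\sigma-2}f(r).$$
This series converges in $L^2$ for $1/2<\sigma<3/4$. Its mean is $c(1)=1$, so $\E|\D(\sigma)|\geq1$.

\begin{thm}\label{law}
Let $5/8<\sigma<3/4$, and let $t$ be uniformly distributed in $[T,2T]$. As $T\to\infty$, each of
$$\frac12\Big(\frac t\pi\Big)^{2\sigma-3/2}\frac{Z'}{Z}(\sigma+it)\qquad\text{and}\qquad(\log t)\Big(\frac t\pi\Big)^{2\sigma-3/2}\log Z(\sigma+it)$$
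converges in distribution to $\xi\D(\sigma)$. The limit is not Gaussian; in fact $\E\exp(|\D(\sigma)|^\epsilon)=\infty$ for every $\epsilon>0$.
\end{thm}

Let $N_a(\sigma,T)$ be the number of solutions of $Z(s)=a$ with $\Re s>\sigma$ and $1<\Im s\leq T$, counted with multiplicity. We have $N_0(\sigma,T)=0$ for $\sigma\geq1/2$. All the other values are taken equally often, to first order.

\begin{thm}\label{apoints}
Let $5/8<\sigma<3/4$ and let $a\neq0$ be a complex number. Then
$$N_a(\sigma,T)\sim\frac{2\,\E|\D(\sigma)|}{\pi(5-4\sigma)}\Big(\frac T\pi\Big)^{5/2-2\sigma}.$$
\end{thm}

For $1/2<\sigma\leq5/8$ we prove only the lower bound in Theorem \ref{moment}. The obstacle is the spectral exponential sum $\sum_{t_j\leq T}X^{it_j}$, where $1/4+t_j^2$ are the cuspidal Laplace eigenvalues. We use the mean square estimate for this sum due to Balog, Bir\'o, Harcos and Maga \cite{bbhm}, which sharpens work of Cherubini and Guerreiro \cite{cg}. Petridis and Risager \cite{pr} conjectured that the sum is $O(T^{1+\epsilon}X^\epsilon)$. Under their conjecture our proofs give \eqref{main}, Theorem \ref{approx}, the convergence in Theorem \ref{law}, and Theorem \ref{apoints} in the whole strip $1/2<\sigma<3/4$.

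Section \ref{background} collects the results we quote, and section \ref{setup} contains the main estimates. Theorems \ref{moment} and \ref{approx} are proved in section \ref{proofs}, Theorem \ref{law} in section \ref{section_law}, and Theorem \ref{apoints} in section \ref{section_a}.

The argument sorts the closed geodesics by their trace $n$. For $n\leq T^{1+\delta}$ we replace the multiplicities by a trigonometric polynomial whose denominators go up to a small power of $T$. The mean value theorem for Dirichlet polynomials loses a power of $T$ when $n$ is this large, so this replacement has to save a power. We get the saving from Heath-Brown's fourth moment bound, which comes from his large sieve for quadratic characters. The resulting series is a combination of periodic zeta-functions, and its functional equation produces $D_R(s)$. For $n>T^{1+\delta}$ we use the trace formula and \cite{bbhm}, and this is where $\sigma>5/8$ is needed.

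\section{Background on closed geodesics}\label{background}

We write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$, and $T$ is large. The value of $\epsilon>0$ is arbitrarily small and may vary between occurrences. A star on a sum restricts it to $(m,q)=1$. We put $F=Z'/Z$, and
$$\|G\|_\sigma^2=\frac1T\int_T^{2T}|G(\sigma+it)|^2\,dt .$$
By Stirling's formula, for bounded $\sigma$ and $t\geq1$,
\begin{equation}\label{stirling}
\chi(2s-1)=\Big(\frac t\pi\Big)^{3/2-2\sigma}e^{-i\theta(t)}\Big(1+O\Big(\frac1t\Big)\Big),\qquad\theta(t)=2t\log\frac t\pi-2t-\frac\pi4 .
\end{equation}

We use two mean value theorems of Montgomery and Vaughan \cite{mv}. If the real numbers $\lambda_j$ are distinct and $\delta_j=\min_{i\neq j}|\lambda_i-\lambda_j|$, then
\begin{equation}\label{mvt}
\int_{T_1}^{T_2}\Big|\sum_ja_je^{i\lambda_jt}\Big|^2dt=\sum_j|a_j|^2\big(T_2-T_1+O(\delta_j^{-1})\big).
\end{equation}
If the $\alpha_j$ are $\delta$--spaced modulo $1$, then
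\begin{equation}\label{als}
\sum_{n\leq N}\Big|\sum_ja_je(\alpha_jn)\Big|^2=\big(N+O(\delta^{-1})\big)\sum_j|a_j|^2 .
\end{equation}

The coefficient $c(r)$ is real, and the formula \eqref{cdef} is unchanged by $m\mapsto m+q$ and $m\mapsto-m$. Also $c(r)=1$ when $r$ is an integer. Weil's bound gives
\begin{equation}\label{weil}
|S(m,m;q)|\leq\tau(q)q^{1/2},\qquad|c(r)|\leq\zeta(2)\tau(q)q^{-3/2}.
\end{equation}
Hence, uniformly for $\sigma$ in a compact subset of $(1/2,3/4)$,
\begin{equation}\label{ctail}
\sum_{\max(m,q)>R}c(r)^2r^{4\sigma-4}\ll\sum_{\max(m,q)>R}m^{4\sigma-4}q^{1-4\sigma+\epsilon}\ll R^{4\sigma-3}+R^{2-4\sigma+\epsilon}.
\end{equation}

For $n\geq3$, a hyperbolic class of trace $n$ has norm $x_n^2$, where
$$x_n=\frac{n+\sqrt{n^2-4}}2=n+O\Big(\frac1n\Big).$$
Let $\rho_k(n)$ be the number of $y$ modulo $k$ with $y^2-ny+1\equiv0$ modulo $k$. For $\Re w>1$ define
$$L(w,n^2-4)=\frac{\zeta(2w)}{\zeta(w)}\sum_{k\geq1}\frac{\rho_k(n)}{k^w}.$$

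\begin{lem}\label{kb}
Write $n^2-4=dl^2$, with $d>1$ a fundamental discriminant. Then
\begin{equation}\label{zagier}
L(w,n^2-4)=L(w,\chi_d)\sum_{k\mid l}\frac{\mu(k)\chi_d(k)}{k^w}\sum_{j\mid l/k}j^{1-2w},
\end{equation}
so this function is entire. Put $\beta(n)=L(1,n^2-4)$. If $P_0$ denotes the primitive class underlying $P$, then
$$\sum_{\operatorname{tr}P=n}\log N(P_0)=2\sqrt{n^2-4}\,\beta(n).$$
\end{lem}
\begin{proof}
The first formula is due to Zagier, and the second to Kuznetsov and Bykovskii. Both can be found in \cite[Section 2]{sy}.
\end{proof}

In particular $0<\beta(n)\ll n^\epsilon$. Since $\sqrt{n^2-4}=x_n-x_n^{-1}$, we have for $\sigma>1$
\begin{equation}\label{series}
F(s)=\sum_P\frac{\log N(P_0)}{1-N(P)^{-1}}N(P)^{-s}=2\sum_{n\geq3}\beta(n)x_n^{1-2s}.
\end{equation}
We define $\log Z(s)=-\int_\sigma^\infty F(u+it)\,du$ for $\sigma>1/2$ and $t>0$.

\begin{lem}\label{hb}
For real $v$ and $N\geq3$,
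$$\sum_{3\leq n\leq N}|L(\tfrac12+iv,n^2-4)|^2\ll N^{3/2+\epsilon}(1+|v|).$$
\end{lem}
\begin{proof}
Heath-Brown \cite[Theorem 2]{hb} proved that the sum of $|L(\frac12+iv,\chi_d)|^4$ over fundamental discriminants $1<d\leq X$ is $O((X(1+|v|))^{1+\epsilon})$. On the line $\Re w=1/2$, the finite sum in \eqref{zagier} is $O(l^\epsilon)$. A given $d$ arises from $O(\log N)$ values of $n\leq N$, because $x_n$ is a unit of $\mathbb{Q}(\sqrt d)$. Take $X=N^2$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{spectral}
For $A>2$ and $U\geq 1$,
$$\frac1A\int_A^{2A}\Big|\sum_{0<t_j\leq U}X^{it_j}\Big|^2dX\ll(AU)^\epsilon\big(A^{1/4}U^{3/2}+U^2\big).$$
\end{lem}
\begin{proof}
This is the estimate for the spectral exponential sum in \cite{bbhm}. The bound there is $(AU)^\epsilon$ times $U^3$, $A^{1/4}U^{3/2}$ or $U^2$, according as $U\leq A^{1/6}$, $A^{1/6}<U\leq A^{1/2}$ or $U>A^{1/2}$.
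\end{proof}

For the $a$--points we need a standard fact from function theory.

\begin{lem}\label{local}
Fix $0<R_1<R_2$. Let $G$ be holomorphic on $|s-s_0|\leq R_2$, with $G(s_0)\neq0$ and $|G(s)|\leq e^M|G(s_0)|$ there, where $M\geq1$. There is a multiset $\mathcal{W}$ of $O(M)$ points such that, for $|s-s_0|\leq R_1$,
$$\frac{G'}{G}(s)=\sum_{w\in\mathcal{W}}\frac1{s-w}+O(M),\qquad\log\Big|\frac{G(s)}{G(s_0)}\Big|\geq\sum_{w\in\mathcal{W}}\log|s-w|-O(M).$$
\end{lem}
\begin{proof}
Let $\mathcal{W}$ consist of the zeros in $|s-s_0|\leq(R_1+R_2)/2$. There are $O(M)$ of them by Jensen's formula. By the maximum principle, $G_1(s)=G(s)\prod_{w}(s-w)^{-1}$ satisfies $|G_1(s)/G_1(s_0)|\leq e^{O(M)}$ on the whole disc. Now apply the Borel--Carath\'eodory inequality to $\log(G_1(s)/G_1(s_0))$.
\end{proof}

\section{Setup and key lemmas}\label{setup}

Fix a smooth function $0\leq V\leq1$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Its Mellin transform $\widetilde V(w)$ is holomorphic except for a simple pole at $w=0$ with residue $1$, and it decays faster than any power of $|w|$ in vertical strips. For $Q\geq 1$ put
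$$\beta_Q(n)=\sum_{q\leq Q}\ \sumstar_{1\leq m\leq q}c(m/q)\,e(mn/q).$$
By \eqref{weil},
\begin{equation}\label{trivial}
|\beta_Q(n)|\leq\sum_{q\leq Q}\ \sumstar_{1\leq m\leq q}|c(m/q)|\ll Q .
\end{equation}
Our model for $F$ is the continuation of $G_Q(s)=2\sum_{n\geq1}\beta_Q(n)n^{1-2s}$. We compare the two functions through the smoothed partial sums
$$F^Y(s)=2\sum_{n\geq3}\beta(n)x_n^{1-2s}V\Big(\frac{x_n}Y\Big),\qquad G_Q^Y(s)=2\sum_{n\geq1}\beta_Q(n)n^{1-2s}V\Big(\frac nY\Big).$$

The first lemma is a quantitative form of the almost periodicity in \cite{bls,peter}. The smoothing in its proof follows Soundararajan and Young \cite{sy}.

\begin{lem}\label{fourier}
For $1\leq Q\leq N^{1/4}$ we have
$$\sum_{3\leq n\leq N}|\beta(n)-\beta_Q(n)|^2\ll\frac{N^{1+\epsilon}}Q .$$
Also $\sum_{3\leq n\leq N}\beta(n)^2\sim\mathcal{B}N$.
\end{lem}
\begin{proof}
Let $K_q(n)=\sum^*_{1\leq m\leq q}S(m,m;q)e(mn/q)$. The number $\rho_k(n)$ counts the units $y$ modulo $k$ with $y+\overline y\equiv n$. Detecting this congruence by additive characters and reducing the fractions, we get
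$$\rho_k(n)=\frac1k\sum_{q\mid k}\frac{\varphi(k)}{\varphi(q)}K_q(n).$$
A comparison of Euler factors shows that
$$\sum_{j\geq1}\frac{\varphi(jq)}{\varphi(q)j^{1+w}}=\zeta(w)\prod_{p\nmid q}(1-p^{-1-w}).$$
Therefore, for $\Re w>3/2$,
$$L(w,n^2-4)=\sum_{q\geq1}\frac{K_q(n)}{q^{1+w}}h_q(w),\qquad h_q(w)=\zeta(2w)\prod_{p\nmid q}(1-p^{-1-w}).$$
Here $h_q(w)\ll1$ for $\Re w\geq2/3$, uniformly in $q$, and $c(m/q)=S(m,m;q)q^{-2}h_q(1)$.

Let $U=N^{3/4}$. Integrate $L(1+w,n^2-4)\Gamma(w)U^w$ along $\Re w=1$, and move the line to $\Re w=-1/2$. This gives
$$\beta(n)=\sum_{q\geq1}\frac{K_q(n)}{q^2}\omega_q-\mathcal{E}(n),$$
where
$$\omega_q=\frac1{2\pi i}\int_{(1)}h_q(1+w)\Gamma(w)\Big(\frac Uq\Big)^wdw,\qquad\mathcal{E}(n)=\frac1{2\pi i}\int_{(-1/2)}L(1+w,n^2-4)\Gamma(w)U^wdw.$$
By Lemma \ref{hb} and Minkowski's inequality,
$$\sum_{3\leq n\leq N}|\mathcal{E}(n)|^2\ll N^{3/2+\epsilon}U^{-1}=N^{3/4+\epsilon}.$$
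Moving the line in $\omega_q$ to $\Re w=-1/3$ or to $\Re w=2$, we find that
$$\omega_q=h_q(1)+O\big((q/U)^{1/3}\big),\qquad\omega_q\ll(U/q)^2 .$$

We now have $\beta(n)-\beta_Q(n)=\sum_qK_q(n)q^{-2}\omega_q'-\mathcal{E}(n)$, where $\omega'_q=\omega_q-h_q(1)$ for $q\leq Q$ and $\omega'_q=\omega_q$ for $q>Q$. Split the sum into ranges $H<q\leq2H$, with $H=2^jQ\geq1/2$ and $j\in\mathbb{Z}$. By \eqref{als} and \eqref{weil},
$$\sum_{n\leq N}\Big|\sum_{H<q\leq2H}\frac{K_q(n)}{q^2}\omega_q'\Big|^2\ll(N+H^2)H^{-1+\epsilon}\max_{H<q\leq2H}|\omega'_q|^2 .$$
For $H<Q$ this is $O(NU^{-2/3})$. For $H\geq Q$ it is
$$\ll H^\epsilon(N/Q+H)\min\{1,(U/H)^4\}.$$
Since $U\leq N/Q$, the first claim follows by Minkowski's inequality.

For the second claim take $Q=N^{1/4}$. By \eqref{als} we have $\sum_{n\leq N}\beta_Q(n)^2\sim\mathcal{B}N$, and the first claim allows us to replace $\beta_Q$ by $\beta$.
\end{proof}

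Next we evaluate the model.

\begin{lem}\label{model}
Let $1/2<\sigma_1\leq\sigma_2<3/4$. For $\sigma_1\leq\sigma\leq\sigma_2$ and $1\leq R\leq Q\leq T^{1/6}$,
$$\|G_Q(s)-2\chi(2s-1)D_R(s)\|_\sigma^2\ll T^{3-4\sigma}\big(R^{4\sigma-3}+R^{2-4\sigma+\epsilon}+Q^2T^{2\sigma-3/2}\big).$$
For $\sigma_1\leq\sigma\leq3/4$, $Q\leq T^{1/8}$ and $T\leq Y\leq T^2$,
$$\|G_Q-G_Q^Y\|_\sigma^2\ll T^{3-4\sigma}(Y/T)^{1-2\sigma_1}.$$
\end{lem}
\begin{proof}
For $0<\alpha<1$, Hurwitz's formula states that the continuation of $\sum_{n\geq 1}2\cos(2\pi n\alpha)n^{-z}$ is $\chi(z)(\zeta(1-z,\alpha)+\zeta(1-z,1-\alpha))$. Using the symmetry of $c(r)$, and the functional equation of $\zeta(z)$ for the term $q=1$, we obtain
$$G_Q(s)=2\chi(2s-1)E_Q(s),\qquad E_Q(s)=\sum_{q\leq Q}\ \sumstar_{1\leq m\leq q}c(m/q)\,\zeta(2-2s,m/q).$$
The only pole of $G_Q$ is at $s=1$.

For $T\leq t\leq2T$ and $0<\alpha\leq1$ we have (see \cite[Chapter III]{kv})
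$$\zeta(2-2s,\alpha)=\sum_{0\leq j\leq2T}(j+\alpha)^{2s-2}+O(T^{2\sigma-2}).$$
Let $K=[T^{1/2}]$. By \eqref{mvt}, the terms with $j\geq K$ have norm $O(K^{2\sigma-3/2})$. So \eqref{trivial} gives
$$\Big\|E_Q(s)-\sum_{q\leq Q,\ r\leq K}c(r)r^{2s-2}\Big\|_\sigma^2\ll Q^2T^{2\sigma-3/2}.$$
The last sum contains all the terms of $D_R(s)$, and its frequencies $2\log r$ are separated by at least $1/(KQ^2)\geq1/T$. The first estimate now follows from \eqref{mvt}, \eqref{ctail} and \eqref{stirling}.

For the second estimate let $\sigma_0=1/4+\sigma_1/2$, so that $1/2<\sigma_0\leq5/8$. The first estimate with $R=1$, applied at the heights $T/2$, $T$ and $2T$, shows that
$$\int_{T/2}^{4T}|G_Q(\sigma_0+it)|^2dt\ll T^{4-4\sigma_0}.$$
By Mellin inversion and a shift of contour,
$$G_Q^Y(s)=G_Q(s)+\frac1{2\pi i}\int_{(2\sigma_0-2\sigma)}G_Q(s+w/2)\widetilde V(w)Y^wdw+O(T^{-1}).$$
The error term is the residue at $w=2-2s$, which is small by the decay of $\widetilde V$. For the same reason, and because $G_Q$ grows polynomially in $Q$ and $|t|$, the part of the integral with $|\Im w|>T$ is $O(T^{-1})$. Minkowski's inequality now gives
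$$\|G_Q-G_Q^Y\|_\sigma^2\ll Y^{4(\sigma_0-\sigma)}T^{3-4\sigma_0}=T^{3-4\sigma}(Y/T)^{-4(\sigma-\sigma_0)}.$$
Finally, $4(\sigma-\sigma_0)\geq2\sigma_1-1$.
\end{proof}

The following lemma compares $F$ with the model in the range of traces where the resonances occur.

\begin{lem}\label{compare}
Let $1/2<\sigma\leq3/4$, $Q\leq T^{1/8}$ and $T^{3/4}\leq Y_0\leq T\leq Y\leq T^2$. Then
$$\big\|(F^Y-F^{Y_0})-(G_Q^Y-G_Q^{Y_0})\big\|_\sigma^2\ll T^{3-4\sigma+\epsilon}\frac{(Y/T)^2}Q .$$
\end{lem}
\begin{proof}
Let $V_0(x)=V(x/Y)-V(x/Y_0)$, which is supported in $[Y_0,2Y]$. The derivative of $x^{1-2s}V_0(x)$ is $O(Tx^{-2\sigma})$, and $x_n=n+O(1/n)$. Replacing $x_n$ by $n$ in $F^Y-F^{Y_0}$ therefore produces an error
$$\ll T\sum_{n\geq Y_0}n^{-1-2\sigma+\epsilon}\ll T^{1-3\sigma/2+\epsilon}.$$
Its square is $O(T^{3-4\sigma-1/4+\epsilon})$, which is acceptable.

What remains is $2\sum_n(\beta(n)-\beta_Q(n))n^{1-2s}V_0(n)$. Since $Q\leq Y_0^{1/4}$, we can apply Lemma \ref{fourier} on dyadic ranges. Together with \eqref{mvt}, it bounds the square of the norm of this sum by
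$$\ll\frac YT\sum_{Y_0\leq n\leq2Y}|\beta(n)-\beta_Q(n)|^2n^{2-4\sigma}\ll\frac YT\cdot\frac{Y^{3-4\sigma+\epsilon}}Q .$$
As $4-4\sigma\leq2$, this proves the lemma.
\end{proof}

It remains to treat the long geodesics.

\begin{lem}\label{long}
Fix $\sigma_1>1/2$ and $B\geq1$. For $\sigma_1\leq\sigma\leq2$, $T\leq t\leq2T$ and $T\leq Y\leq T^B$, we have
\begin{equation}\label{long1}
F(s)-F^Y(s)\ll TY^{1-2\sigma}.
\end{equation}
If $\sigma_1>5/8$, then also
\begin{equation}\label{long2}
\|F-F^Y\|_\sigma^2\ll T^{3-4\sigma+\epsilon}(Y/T)^{5/2-4\sigma}.
\end{equation}
\end{lem}
\begin{proof}
Let $W(x)=V(x/2)-V(x)$, which is supported in $[1,4]$. For $N\geq2$ put
$$\Delta_N(s)=2\sum_{n\geq3}\beta(n)x_n^{1-2s}W\Big(\frac{x_n}N\Big)-2\int_0^\infty x^{1-2s}W\Big(\frac xN\Big)dx .$$
For $\sigma>1$, summing over $N=2^jY$ with $j\geq0$ gives
\begin{equation}\label{blocks}
F(s)-F^Y(s)=-2Y^{2-2s}\widetilde V(2-2s)+\sum_N\Delta_N(s).
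\end{equation}

Let $1/2<\sigma\leq2$. We apply the Selberg trace formula \cite[Theorem 10.2]{iwaniec} to the smooth, even, compactly supported function
$$g(u)=e^{(1/2-s)|u|}W(e^{|u|/2}/N).$$
Its Fourier transform is $h(v)=H(v)+H(-v)$, where
$$H(v)=2\int_0^\infty x^{1-2s+2iv}W\Big(\frac xN\Big)\frac{dx}x .$$
For real $v$ we have $H(v)\ll N^{1-2\sigma}(1+|v-t|)^{-10}$. The terms of the trace formula are as follows.
\begin{itemize}
\item By Lemma \ref{kb}, the hyperbolic term is $2\sum_n\beta(n)g(2\log x_n)$. This is the sum in the definition of $\Delta_N(s)$.
\item The constant eigenfunction contributes $h(i/2)$. This is the integral term in $\Delta_N(s)$, up to $O(N^{-2\sigma})$.
\item The identity term is a constant multiple of $\int g'(u)(\sinh(u/2))^{-1}du$, so it is $O((1+|t|)N^{-2\sigma})$.
\item The elliptic, parabolic and continuous terms consist of multiples of $h(0)$ and $g(0)=0$, and of integrals of $h(v)$ against functions which are $O(\log(2+|v|))$. For the continuous spectrum this uses the usual bound for $\zeta'/\zeta$ on the $1$--line.
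\end{itemize}
There are no exceptional eigenvalues, and so
\begin{equation}\label{trace}
\Delta_N(s)=\sum_{t_j>0}\big(H(t_j)+H(-t_j)\big)+O\Big(N^{1-2\sigma}\Big(\log(2+|t|)+\frac{|t|}N\Big)\Big).
\end{equation}
By Weyl's law there are $O(1+v)$ values $t_j$ in $[v,v+1]$. Hence $\Delta_N(s)\ll(1+|t|)N^{1-2\sigma}$. It follows that \eqref{blocks} remains valid for $\sigma>1/2$, $s\neq1$. Under the hypotheses of the lemma, the first term on its right side is smaller than any fixed power of $1/T$, and we obtain \eqref{long1}.

Now let $N\geq T$ and $T\leq t\leq2T$, and write $\mathcal{S}(X)=\sum_{T/2<t_j\leq3T}X^{it_j}$. By \eqref{trace} and the decay of $H$,
$$\Delta_N(s)=2\int_0^\infty x^{-2it}x^{1-2\sigma}W\Big(\frac xN\Big)\mathcal{S}(x^2)\frac{dx}x+O(N^{1-2\sigma}\log T).$$
Plancherel's theorem and Lemma \ref{spectral} give
$$\|\Delta_N\|_\sigma^2\ll N^{2-4\sigma}\Big(\frac1T\int_{N^2}^{16N^2}|\mathcal{S}(X)|^2\frac{dX}X+\log^2T\Big)\ll T^{1/2}N^{5/2-4\sigma+\epsilon}.$$
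If $\sigma\geq\sigma_1>5/8$, the norms $\|\Delta_N\|_\sigma$ can be summed over $N=2^jY$, and \eqref{long2} follows.
\end{proof}

The conjecture of Petridis and Risager would give $\|\Delta_N\|_\sigma^2\ll TN^{2-4\sigma+\epsilon}$, and hence \eqref{long2} with the exponent $2-4\sigma$ for every $\sigma_1>1/2$. Apart from the proof that the limit law is not Gaussian, we use the condition $\sigma>5/8$ only through \eqref{long2}. This justifies the conditional statement in the introduction.

Taking $Y=T$ in Lemma \ref{long}, and using \eqref{series} for $\sigma\geq2$, we get
\begin{equation}\label{pointwise}
F(s)\ll t,\qquad\log Z(s)\ll t\qquad(\sigma\geq\sigma_1>1/2,\ t\geq2).
\end{equation}
The frequencies $2\log x_n$ have gaps of size $1/n$. So \eqref{mvt} and \eqref{long2} also give
\begin{equation}\label{crude}
\|F\|_\sigma^2\ll T^\epsilon(1+T^{3-4\sigma})\qquad(5/8<\sigma_1\leq\sigma\leq2).
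\end{equation}

\section{Proof of Theorems \ref{moment} and \ref{approx}}\label{proofs}

\subsection{The range $5/8<\sigma<3/4$}
For the moment we assume only that $1/2<\sigma_1\leq\sigma\leq\sigma_2<3/4$. We choose
\begin{equation}\label{parameters}
\delta=\frac{3-4\sigma_2}{28},\qquad Q=T^{3\delta},\qquad Y=T^{1+\delta},\qquad Y_0=T^{3/4}.
\end{equation}
Then $\delta<1/28$, so $Q\leq T^{1/8}$. Write
\begin{align*}
F^Y-2\chi(2s-1)D_R={}&\big((F^Y-F^{Y_0})-(G_Q^Y-G_Q^{Y_0})\big)+\big(F^{Y_0}-G_Q^{Y_0}\big)\\
&+\big(G_Q^Y-G_Q\big)+\big(G_Q-2\chi(2s-1)D_R\big).
\end{align*}
We bound the square of the norm of each of the four terms. By Lemma \ref{compare}, the first is $O(T^{3-4\sigma-\delta+\epsilon})$. By \eqref{mvt} and \eqref{trivial}, the second is
$$\ll Q^2Y_0^{3-4\sigma}\leq T^{3-4\sigma-\delta}.$$
By Lemma \ref{model}, the third is $O(T^{3-4\sigma-\delta(2\sigma_1-1)})$, and for $R\leq Q$ the fourth is
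$$\ll T^{3-4\sigma}\big(R^{4\sigma_2-3}+R^{2-4\sigma_1+\epsilon}+T^{-8\delta}\big).$$
Hence, if $\eta>0$ is small enough in terms of $\sigma_1$ and $\sigma_2$, then
\begin{equation}\label{short}
\|F^Y-2\chi(2s-1)D_R\|_\sigma^2\ll T^{3-4\sigma}R^{-\eta}\qquad(1\leq R\leq T^\eta).
\end{equation}

If $\sigma_1>5/8$, then \eqref{long2} gives
$$\|F-F^Y\|_\sigma^2\ll T^{3-4\sigma-\delta(4\sigma_1-5/2)+\epsilon}.$$
Together with \eqref{short}, and after decreasing $\eta$, this proves Theorem \ref{approx}.

The frequencies of $D_R$ are separated by at least $R^{-2}$. By \eqref{stirling}, \eqref{mvt}, \eqref{ctail} and partial summation,
$$\int_T^{2T}|2\chi(2s-1)D_R(s)|^2dt=4\Big(\mathcal{C}(\sigma)+O\Big(R^{-\eta}+\frac{R^2}T\Big)\Big)\int_T^{2T}\Big(\frac t\pi\Big)^{3-4\sigma}dt .$$
Take $R=T^\eta$, apply Theorem \ref{approx} and the triangle inequality, and sum over dyadic intervals. This gives \eqref{main}, with a new value of $\eta$.

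\subsection{The range $\sigma\geq3/4$}
By \eqref{mvt},
\begin{equation}\label{diagonal}
\|F^T\|_\sigma^2=4\sum_{n\geq3}\beta(n)^2x_n^{2-4\sigma}V\Big(\frac{x_n}T\Big)^2\Big(1+O\Big(\frac nT\Big)\Big).
\end{equation}
If $\sigma>3/4$, this tends to $4\sum_n\beta(n)^2x_n^{2-4\sigma}$. Also $\|F-F^T\|_\sigma\to0$, by \eqref{long2} or, when $\sigma>1$, by absolute convergence. So $I_\sigma(T)/T$ tends to the same limit.

Now let $\sigma=3/4$. By the second part of Lemma \ref{fourier}, the expression \eqref{diagonal} is asymptotic to $4\mathcal{B}\log T$. Take $Q=T^{3/28}$ and $Y=T^{29/28}$, and write
$$F-F^T=(F-F^Y)+\big((F^Y-F^T)-(G_Q^Y-G_Q^T)\big)+(G_Q^Y-G_Q^T).$$
The first two terms have norm $o(1)$, by \eqref{long2} and Lemma \ref{compare}. The third has norm $O(1)$, by the second part of Lemma \ref{model}. Therefore $\|F\|_{3/4}^2\sim4\mathcal{B}\log T$, and we sum over dyadic intervals.

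\subsection{The range $1/2<\sigma\leq5/8$}
Use the parameters \eqref{parameters} with $\sigma_1=\sigma_2=\sigma$. Fix $R$ and a smooth function $0\leq\phi\leq1$ supported in $(1,2)$, and put $M(s)=2\chi(2s-1)D_R(s)$. If $B$ is large enough and $Y_1=T^B$, then \eqref{long1} gives
$$F=F^Y+(F^{Y_1}-F^Y)+O(1).$$

Every term of $F^{Y_1}-F^Y$ has $x_n\geq Y$. Multiplied by a term of $\overline{M(s)}$, it oscillates with phase $\theta(t)-2t\log(x_nr)$. For large $T$, the derivative of this phase satisfies
$$2\log\frac t{\pi x_nr}\leq-\delta\log T .$$
By Stirling's formula, the $j$th derivative of the amplitude is $O(T^{-j})$ times its size. Repeated integration by parts shows that
$$\int(F^{Y_1}-F^Y)(s)\overline{M(s)}\phi(t/T)\,dt\ll1 .$$
We now use the inequality $|F|^2\geq|M|^2+2\Re((F-M)\overline M)$ together with \eqref{short}, and obtain
$$\int_T^{2T}|F(s)|^2dt\geq\int|M(s)|^2\phi(t/T)\,dt-O\big(T^{4-4\sigma}R^{-\eta/2}\big)-o(T^{4-4\sigma}).$$
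The integral on the right is $4(\mathcal{C}(\sigma)+O(R^{-\eta})+o(1))\int(t/\pi)^{3-4\sigma}\phi(t/T)\,dt$. Let $T\to\infty$, then let $R\to\infty$ and let $\phi$ tend to the indicator function of $(1,2)$. Summing over dyadic intervals gives the lower bound, and Theorem \ref{moment} is proved.

\section{The limiting distribution}\label{section_law}

We first transfer Theorem \ref{approx} to $\log Z$.

\begin{lem}\label{logz}
Let $5/8<\sigma_1\leq\sigma_2<3/4$. There is $\eta>0$ such that for each fixed $R$ and all large $T$, uniformly for $\sigma_1\leq\sigma\leq\sigma_2$,
$$\big\|(\log T)\log Z(s)+\chi(2s-1)D_R(s)\big\|_\sigma\ll T^{3/2-2\sigma}\Big(R^{-\eta}+O_R\Big(\frac1{\log T}\Big)\Big).$$
\end{lem}
\begin{proof}
Choose $\kappa>0$ with $\sigma_2+\kappa<3/4$, and split the integral $\log Z(s)=-\int_0^\infty F(s+v)\,dv$ at $v=\kappa$. By \eqref{crude} and \eqref{series}, the part with $v>\kappa$ has norm $O(T^{3/2-2\sigma-2\kappa+\epsilon})$.

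In the other part we replace $F$ by its approximation from Theorem \ref{approx}. By Minkowski's inequality, the error has norm
$$\ll R^{-\eta}\int_0^\kappa T^{3/2-2\sigma-2v}dv\ll\frac{T^{3/2-2\sigma}R^{-\eta}}{\log T},$$
after halving $\eta$. Finally, \eqref{stirling} gives
\begin{align*}
\int_0^\kappa2\chi(2s+2v-1)D_R(s+v)\,dv&=2\chi(2s-1)\int_0^\kappa\Big(\frac t\pi\Big)^{-2v}\Big(D_R(s)+O_R\Big(v+\frac1T\Big)\Big)dv\\
&=\chi(2s-1)\Big(\frac{D_R(s)}{\log T}+O_R\Big(\frac1{\log^2T}\Big)\Big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Fix $R$. The point $(e^{-i\theta(t)},(p^{2it})_{p\leq R})$ becomes equidistributed on the torus as $t$ runs over $[T,\lambda T]$, for any fixed $\lambda>1$. Indeed, a nontrivial character of the torus takes the value $e^{ij\theta(t)}r^{2it}$ at this point, with $j\in\mathbb{Z}$ and $(j,r)\neq(0,1)$. Its integral is $O_{j,r}(1)$ by the first derivative test.

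Thus $\pm e^{-i\theta(t)}D_R(\sigma+it)$ converges in distribution to $\xi\D_R(\sigma)$, where $\D_R(\sigma)$ is the part of $\D(\sigma)$ with $m,q\leq R$. By Theorem \ref{approx}, Lemma \ref{logz} and \eqref{stirling}, each of the two random variables in the theorem is within $O(R^{-\eta})+o(1)$ of one of these in $L^2$, for some $\eta>0$. By \eqref{ctail}, $\D_R(\sigma)\to\D(\sigma)$ in $L^2$. Letting $T\to\infty$ and then $R\to\infty$ proves the convergence.

To study the tails we test $\D(\sigma)$ against a Riesz product. Let $k$ be a large integer, and define $y$ by $y^{2\sigma-1/2}=5k$. Since $2\sigma-1/2<1$, we can choose a set $\mathcal{P}$ of $k$ primes in $(y,2y]$. Let
$$\Pi=\prod_{p\in\mathcal{P}}(1+\Re f(p)).$$
Then $0\leq\Pi\leq2^k$ and $\E\Pi=1$, so that $\|\Pi\|_{k/(k-1)}\leq2$. By orthogonality,
$$\E\big(\D(\sigma)\Pi\big)=\sum_{m,q}2^{-\omega(mq)}c(m/q)(m/q)^{2\sigma-2},$$
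where $m$ and $q$ are coprime square-free products of primes in $\mathcal{P}$, and $\omega$ counts prime factors. The terms with $q=1$ add up to $\Lambda=\prod_{p\in\mathcal{P}}(1+\frac12p^{2\sigma-2})$. By \eqref{weil}, the other terms are bounded in total by
$$\zeta(2)\Lambda\Big(\prod_{p\in\mathcal{P}}(1+p^{1/2-2\sigma})-1\Big)\leq\zeta(2)(e^{1/5}-1)\Lambda<\frac\Lambda2 .$$
H\"older's inequality gives $\|\D(\sigma)\|_k\geq\Lambda/4$, and
$$\log\Lambda\gg ky^{2\sigma-2}\gg k^{(8\sigma-5)/(4\sigma-1)}.$$
As $\sigma>5/8$, the norms $\|\D(\sigma)\|_k$ grow faster than any power of $k$. If $\E\exp(|\D(\sigma)|^\epsilon)$ were finite, they would be $O(k^{1/\epsilon})$.
\end{proof}

\section{The $a$--points}\label{section_a}

\begin{proof}[Proof of Theorem \ref{apoints}]
Fix $5/8<\sigma_1<\sigma<\sigma_2<3/4$. All estimates below are uniform for $\sigma_1\leq u\leq\sigma_2$. Put
$$J(u)=\int_T^{2T}\Big(\frac t\pi\Big)^{3/2-2u}dt .$$
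We first show that
\begin{equation}\label{logplus}
\int_T^{2T}\log^+|Z(u+it)|\,dt=\Big(\frac{\E|\D(u)|}\pi+o(1)\Big)\frac{J(u)}{\log T}.
\end{equation}
The integrand is the positive part of $\Re\log Z(u+it)$. By Lemma \ref{logz}, we may replace $\log Z$ by $-(t/\pi)^{3/2-2u}e^{-i\theta(t)}D_R(u+it)/\log T$, at a cost of $O(R^{-\eta})+o(1)$ times $J(u)/\log T$. We then use the equidistribution from the proof of Theorem \ref{law}, partial summation, and the identity $\E\max\{\Re(\xi z),0\}=|z|/\pi$. The convergence is uniform in $u$, because for fixed $R$ the functions on the torus which occur form an equicontinuous family. Letting $R\to\infty$ gives \eqref{logplus}.

By \eqref{series}, as $\Re s\to\infty$ both $F(s)$ and $Z(s)-1$ are asymptotic to nonzero multiples of $x_3^{-2s}$, uniformly in $t$. So we can fix $A\geq2$ such that $Z(s)\neq a$ for $\Re s\geq A$, and such that $|Z-a|\asymp1$ and $|F|\asymp1$ on the line $\Re s=A$. We apply Lemma \ref{local} on discs centred at $A+iv$, with $v\asymp T$, and with radii satisfying
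$$A-\sigma_1<R_1<R_2<A-1/2 .$$
By \eqref{pointwise}, we may take $M\ll T$ for $G=Z-a$, and $M\ll\log T$ for $G=F$. Each of the smaller discs contains a segment $\ell$ of the line $\Re s=u$ of fixed length, and $O(T)$ such segments cover the range $T\leq t\leq2T$.

For $G=F$, the second estimate in Lemma \ref{local} gives
$$\int_\ell\log^+\frac1{|F|}\,dt\ll\log T .$$
For $G=Z-a$, the first estimate gives $\int_\ell|Z'/(Z-a)|^{1/2}dt\ll T$. By the concavity of the logarithm, it follows that
$$\int_\ell\log^+\Big|\frac{Z'}{Z-a}\Big|\,dt\ll\log T .$$
As in the proof of Nevanlinna's second main theorem, we now use the identity
$$\frac a{Z-a}=\frac1F\cdot\frac{Z'}{Z-a}-1 .$$
Since $a\neq0$, it shows that $\int_T^{2T}\log^+|Z(u+it)-a|^{-1}dt\ll T\log T$. We also have $\log^+|Z-a|=\log^+|Z|+O(1)$, and therefore
\begin{equation}\label{proximity}
\int_T^{2T}\log|Z(u+it)-a|\,dt=\int_T^{2T}\log^+|Z(u+it)|\,dt+O(T\log T).
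\end{equation}

Let $n(u)=N_a(u,2T)-N_a(u,T)$ and $\mathcal{M}(u)=\int_u^An(v)\,dv$. We apply Littlewood's lemma \cite[Section 9.9]{titchmarsh} to $Z-a$ on the rectangle $[u,A]\times[T,2T]$, raising a horizontal side slightly if it passes through an $a$--point. The variation of $\arg(Z-a)$ is $O(T)$ along $\Re s=A$, where $Z'/(Z-a)$ is bounded. It is also $O(T)$ along the horizontal sides, by Lemma \ref{local}. Hence $2\pi\mathcal{M}(u)$ equals the left side of \eqref{proximity}, up to $O(T)$. Since $J(u)\asymp T^{5/2-2u}$ and $\sigma_2<3/4$, these error terms are negligible, and \eqref{logplus} gives
$$\mathcal{M}(u)=(1+o(1))\frac{\E|\D(u)|}{2\pi^2}\frac{J(u)}{\log T}.$$

Fix $\lambda>0$ and put $\nu=\lambda/\log T$. The function $n(u)$ is non-increasing, so
$$\frac{\mathcal{M}(\sigma)-\mathcal{M}(\sigma+\nu)}\nu\leq n(\sigma)\leq\frac{\mathcal{M}(\sigma-\nu)-\mathcal{M}(\sigma)}\nu .$$
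We have $J(\sigma\pm\nu)\sim e^{\mp2\lambda}J(\sigma)$, and $\E|\D(u)|$ is continuous in $u$ by \eqref{ctail}. Thus
$$\frac{1-e^{-2\lambda}}{2\lambda}+o(1)\leq\frac{\pi^2n(\sigma)}{\E|\D(\sigma)|\,J(\sigma)}\leq\frac{e^{2\lambda}-1}{2\lambda}+o(1).$$
Letting $\lambda\to0$, we find that $n(\sigma)\sim\pi^{-2}\,\E|\D(\sigma)|\,J(\sigma)$. Summing over dyadic intervals,
$$N_a(\sigma,T)\sim\frac{\E|\D(\sigma)|}{\pi^2}\int_0^T\Big(\frac t\pi\Big)^{3/2-2\sigma}dt=\frac{2\,\E|\D(\sigma)|}{\pi(5-4\sigma)}\Big(\frac T\pi\Big)^{5/2-2\sigma}.\qedhere$$
\end{proof}

\end{document}
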